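\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\prof}{\mathbb{P}}
\newcommand{\Astar}{A^\star}
\newcommand{\N}[1]{\widetilde{#1}}
\newcommand{\Cex}{C_{\mathtt{ex}}}
\newcommand{\opt}{\mathtt{opt}}
\DeclareMathOperator{\success}{\mathtt{success}}
\DeclareMathOperator{\PoA}{\mathtt{PoA}}
\DeclareMathOperator{\PoSA}{\mathtt{PoSA}}
\DeclareMathOperator{\PoSS}{\mathtt{PoSS}}

\title{A Short Proof of the Price of Anarchy\\ in Multi-Round Cooperative Search Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $k$ selfish players has $T$ rounds in which to look for a treasure, hidden in a box drawn from a known distribution. The \emph{exclusive policy} pays a player only if it finds the treasure strictly before all the others. Korman and Rodeh proved that its price of anarchy is $(1-(1-1/k)^k)^{-1}$, and that no symmetric reward policy does better on any instance. Their central step, that every equilibrium succeeds at least as often as every symmetric profile, is proved by an iterative process that modifies the equilibrium while maintaining several invariants. We replace this process by one inequality, summed over the boxes. Its ingredients are the AM--GM inequality and the value of the cheapest move played in the equilibrium.
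\end{abstract}

\section{Introduction}

A group of searchers works best when its members look in different places, but selfish searchers are all drawn to the most promising ones. An organizer who cannot dictate their actions can still decide how the finder is paid. Korman and Rodeh~\cite{KR} studied this question in the parallel Bayesian search model of~\cite{FKR}. They found that, measured by the worst equilibrium, the best symmetric rule gives a prize to a sole first finder and nothing in the case of a tie.

The current paper gives a simpler proof of this result, for all mixed equilibria, all priors, and any number of rounds. The only outside results used are the AM--GM inequality, the Birkhoff--von Neumann theorem and Nash's existence theorem. As in~\cite{KR}, the second serves to describe strategies by matrices, and the third to ensure that other policies have symmetric equilibria.

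\subsection{The Collaborative Search Game}

We follow the model and notation of~\cite{KR}. There are $k\ge 2$ players, $T\ge 1$ rounds and $M$ boxes. Box $x$ holds the treasure with probability $f(x)$, where $f(1)\ge\dots\ge f(M)>0$.

\subsubsection{Strategies and Probability Matrices}

An \emph{execution} lists the box that a player opens in each round, if any.\footnote{Skipping a round is also allowed in the matrix game of~\cite{KR}. The convention is immaterial: after round $1$ a skip can be simulated by reopening a box, and our arguments never need to introduce a skip in round $1$.} A \emph{strategy} is a distribution over executions. In a \emph{profile} $\prof=(A_1,\dots,A_k)$ the players draw their executions independently. The \emph{symmetric profile} in which everyone uses $A$ is written $A^k$.

Let $A(x,t)$ be the probability that $A$ first opens $x$ in round $t$, and let $\N{A}(x,t)=1-\sum_{s\le t}A(x,s)$. The $M\times T$ matrix $A$ is \emph{doubly-substochastic}: it is non-negative, with all row and column sums at most $1$.

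Conversely, each such matrix comes from a strategy. Let $D$ and $E$ be the diagonal matrices holding the amounts by which its row sums and column sums fall short of $1$. Then
$\left(\begin{smallmatrix}A&D\\E&A^{\top}\end{smallmatrix}\right)$
is doubly stochastic, so by the Birkhoff--von Neumann theorem~\cite{Birkhoff} it is a convex combination of permutation matrices. Their upper-left blocks are matrices of executions, and the coefficients give the required distribution.

\subsubsection{Group Performance}

The probability that somebody finds the treasure is
\[
\success(\prof)=1-\sum_x f(x)\prod_{i}\N{A}_i(x,T).
\]
Since $k$ executions can cover any $\min(kT,M)$ boxes and no more, its maximum over all profiles is $\opt=\sum_{x\le\min(kT,M)}f(x)$.

\subsubsection{Algorithm \texorpdfstring{$\Astar$}{A*}}

The following strategy is due to~\cite{FKR}. With $q(x)=f(x)^{-1/(k-1)}$, set
\[
\N{\Astar}(x,t)=\min(1,\alpha(t)q(x)),
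\]
where $\alpha(t)$ is the least non-negative number for which $\sum_x\N{\Astar}(x,t)=\max(M-t,0)$. As $\alpha$ grows from $0$, the sum $\sum_x\min(1,\alpha q(x))$ grows continuously from $0$ to $M$, so $\alpha(t)$ exists and is non-increasing in $t$. Hence $\Astar(x,t)=\N{\Astar}(x,t-1)-\N{\Astar}(x,t)$ is doubly-substochastic. For $t\le M$ its $t$-th column sums to $1$, and for $t\ge M$ we have $\alpha(t)=0$.

\subsubsection{Policies, Values and Equilibria}

A \emph{policy} assigns real payoffs to the players, given the treasure's location and the $k$ executions. It is \emph{symmetric} if permuting the executions permutes the payoffs in the same way. This covers the congestion policies of~\cite{KR}, which pay $C(\ell)$ to each of $\ell$ simultaneous first finders, as well as negative and time-dependent rewards. A profile is an \emph{equilibrium} if no player can raise its expected payoff by changing its own strategy. By Nash's theorem~\cite[Theorem~2]{Nash}, a finite symmetric game has an equilibrium of the form $A^k$, called a \emph{symmetric equilibrium}.

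The \emph{exclusive policy} $\Cex$ pays $1$ to a player who finds the treasure strictly before all others, and $0$ otherwise. Under it, the expected payoff of player $i$ is $\sum_{x,t}A_i(x,t)\,v_i(x,t)$, where
\[
v_i(x,t)=f(x)\prod_{j\ne i}\N{A}_j(x,t)
\]
is the \emph{value} of box $x$ to player $i$ in round $t$. It is non-increasing in $t$ and does not depend on $A_i$.

\subsubsection{Evaluating Policies}

The \emph{price of anarchy} $\PoA(C,f,T)$ is $\opt$ divided by the success probability of the worst equilibrium of the policy $C$. Dividing instead by that of the worst or of the best symmetric equilibrium gives, respectively, the \emph{price of symmetric anarchy} $\PoSA$ and the \emph{price of symmetric stability} $\PoSS$. Thus $\PoSS\le\PoSA\le\PoA$ for every symmetric policy.

\subsection{On the Difficulty of the Multi-Round Game}\label{sec:difficulty}

A player who opens $x$ in round $t$ earns $v_i(x,t)$ but contributes only $v_i(x,T)$ to the success probability, as someone else might have opened $x$ later. Moreover, in an asymmetric equilibrium the players disagree about the values of the boxes.

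The proof in~\cite[Section~4.1]{KR} handles this by deforming the equilibrium. It first shows that the players may be assumed never to waste a round. It then labels the boxes high, low or saturated relative to a symmetric profile, and repeatedly transfers probability from a high box to a low one. The intermediate profiles need not be equilibria, so four auxiliary properties are established to show that no transfer increases the success probability. Finally, the process is shown to stop, and the profile at which it stops is analyzed separately.

\subsection{Our Results}

We give new or shortened proofs of the following four statements of~\cite{KR}, which together make up its main result. The first identifies an equilibrium, and the second carries the difficulty.

\begin{restatable}{theorem}{thmAstar}\label{thm:astar}
The profile $(\Astar)^k$ is an equilibrium of the exclusive policy.
\end{restatable}

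\begin{restatable}{theorem}{thmMain}\label{thm:main}
If $\prof$ is an equilibrium of the exclusive policy, then $\success(\prof)\ge\success(A^k)$ for every strategy $A$.
\end{restatable}

\begin{restatable}{corollary}{corBest}\label{cor:best}
Fix $f$ and $T$. The $\PoA$, $\PoSA$ and $\PoSS$ of $\Cex$ all equal $\opt/\success((\Astar)^k)$. No symmetric policy has a smaller value of any of the three.
\end{restatable}

\begin{restatable}{theorem}{thmPrice}\label{thm:price}
For all $f$ and $T$ we have $\PoA(\Cex,f,T)\le(1-(1-1/k)^k)^{-1}$, with equality when $f$ is uniform on $kT$ boxes.
\end{restatable}

Our proof of Theorem~\ref{thm:main} uses no intermediate profiles. We show that on each box, the advantage of $\prof$ over $A^k$ is at least $\lambda$ times the expected number of extra players that $\prof$ sends there. The same $\lambda$ works for all boxes: it is the value of the cheapest move in $\prof$. Summing over the boxes gives the theorem. The equilibrium assumption is used once, for the one player who makes that move.

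\subsection{Related Works}

The only earlier proof of Theorem~\ref{thm:main} that we know of is that of Korman and Rodeh~\cite{KR}, and three of our ingredients already appear in it: shifting a little probability within a round, looking at the last round in which a box is opened, and combining AM--GM with a count of visits. What is new is the common threshold $\lambda$, together with a form of AM--GM that is linear in the number of extra players and can be applied to a different player at each box. These make the process of Section~\ref{sec:difficulty} unnecessary. The other three statements are derived essentially as in~\cite{KR}, except that we verify Theorem~\ref{thm:astar} directly, without their theory of self-greedy strategies.

Fraigniaud, Korman and Rodeh~\cite{FKR} proved that $\Astar$ is optimal among symmetric profiles. Collet and Korman~\cite{CK} showed that for a single round, the exclusive policy makes the best symmetric profile an equilibrium. In the symmetric setting all boxes opened in a given round have the same value, which acts as a Lagrange multiplier. Our $\lambda$ adapts this standard water-filling idea to equilibria that have no such common value.

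The single-round game is also a covering game in the sense of Gairing~\cite{Gairing}. Recently, Nakajima~\cite{Nakajima} studied it with equal sharing of the prize, and with the exclusive policy under the name ``sole rescue''. His optimality result for the latter concerns pure equilibria of one round.

\section{The Exclusive Policy}

\thmAstar*
\begin{proof}
Against $k-1$ copies of $\Astar$, the value of box $x$ in round $t$ is
\[
f(x)\N{\Astar}(x,t)^{k-1}=\min\bigl(f(x),\alpha(t)^{k-1}\bigr),
\]
so no strategy earns more than $\alpha(t)^{k-1}$ in that round. If $\Astar(x,t)>0$ then $\N{\Astar}(x,t)<1$, and the value is exactly $\alpha(t)^{k-1}$. Since either column $t$ of $\Astar$ sums to $1$ or $\alpha(t)=0$, the strategy $\Astar$ earns this maximum in every round.
\end{proof}

\subsection{Equilibria Dominate Symmetric Profiles}

\thmMain*
\begin{proof}
Let $\prof=(A_1,\dots,A_k)$. Write $p_i(x)=\N{A}_i(x,T)$ and $a(x)=\N{A}(x,T)$, and define
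\[
g(x)=f(x)\Bigl(a(x)^k-\prod_i p_i(x)\Bigr),
\qquad
d(x)=k\,a(x)-\sum_i p_i(x).
\]
Thus $\sum_x g(x)=\success(\prof)-\success(A^k)$, and $d(x)$ is the expected number of players that open $x$ under $\prof$ minus the same number under $A^k$.

In round $t$, player $i$ makes one of the following \emph{moves}. With probability $A_i(x,t)$ it opens a new box $x$, a move of value $v_i(x,t)$. With the remaining probability it \emph{idles}, that is, opens no new box, a move of value $0$. Let $\lambda\ge0$ be the least value of a move that has positive probability, over all players and rounds. Fix such a cheapest move, made by player $m$ in round $s$.

\begin{claim}\label{clm:box}
Every box $x$ satisfies $g(x)\ge\lambda\,d(x)$.
\end{claim}
\begin{proof}
For any player $i$, the $k$ numbers $p_i(x)+d(x)$ and $p_j(x)$, $j\ne i$, have average $a(x)$. Their product is at most $a(x)^k$: this is AM--GM if the first number is non-negative, and is trivial otherwise. Multiplying by $f(x)$ and rearranging,
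\begin{equation}\label{eq:amgm}
g(x)\ge d(x)\,v_i(x,T)\qquad\text{for every player } i.
\end{equation}
There are three cases.
\begin{enumerate}
\item $d(x)>0$. Then $\sum_j p_j(x)<k$, so some player may open $x$. Take $i$ and $t$ with $A_i(x,t)>0$ and $t$ as large as possible. Nobody opens $x$ for the first time after round $t$, so $v_i(x,T)=v_i(x,t)\ge\lambda$. Apply~\eqref{eq:amgm} to $i$.

\item $d(x)\le0$ and $p_m(x)>0$. Let player $m$ shift a small probability $\epsilon>0$ from the cheapest move to opening $x$ in round $s$. Its matrix stays doubly-substochastic, since row $x$ has slack $p_m(x)$ and the probability is taken from a move of the same round. Its payoff changes by $\epsilon(v_m(x,s)-\lambda)$, which cannot be positive at equilibrium. Hence $v_m(x,T)\le v_m(x,s)\le\lambda$. Apply~\eqref{eq:amgm} to $m$.

\item $d(x)\le0$ and $p_m(x)=0$. Then $g(x)=f(x)a(x)^k\ge0\ge\lambda\,d(x)$.\qedhere
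\end{enumerate}
\end{proof}

Summing over the boxes,
\[
\success(\prof)-\success(A^k)\ge\lambda\sum_x d(x).
\]
If $\lambda=0$ we are done. If $\lambda>0$ then nobody idles, so $\sum_x p_i(x)=M-T\le\sum_x a(x)$ for every $i$, and therefore $\sum_x d(x)\ge0$.
\end{proof}

\subsection{The PoA of the Exclusive Policy}

\corBest*
\begin{proof}
Let $C$ be a symmetric policy. It has symmetric equilibria by Nash's theorem, and by Theorem~\ref{thm:main} none of them does better than the worst equilibrium of $\Cex$. Hence
\[
\PoA(\Cex,f,T)\le\PoSS(C,f,T)\le\PoSA(C,f,T)\le\PoA(C,f,T).
\]
For $C=\Cex$ the two ends coincide, so its three prices are equal. By Theorems~\ref{thm:astar} and~\ref{thm:main}, $(\Astar)^k$ is a worst equilibrium of $\Cex$, which gives their common value.
\end{proof}

\thmPrice*
\begin{proof}
Fix $k$ executions that together open the first $\min(kT,M)$ boxes, and let $A$ follow one of them chosen uniformly at random. Each of these boxes has $\N{A}(x,T)\le1-1/k$. By Theorem~\ref{thm:main}, every equilibrium $\prof$ satisfies
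\[
\success(\prof)\ge\success(A^k)\ge\bigl(1-(1-1/k)^k\bigr)\,\opt.
\]
If $f$ is uniform on $M=kT$ boxes, then $\opt=1$ and $\N{\Astar}(x,T)=(M-T)/M=1-1/k$ for all $x$. The equilibrium $(\Astar)^k$ then succeeds with probability exactly $1-(1-1/k)^k$.
\end{proof}

\section{Future Work and Open Questions}

Korman and Rodeh ask whether $(\Astar)^k$ is also the worst equilibrium when performance is measured by the expected running time. Our argument does not settle this. The deviation in Case~2 needs a box that player $m$ may leave unopened until the end of the game, so it compares profiles only at time $T$.

In fact, the comparison can fail at earlier times. Consider the following equilibrium from~\cite{KR}. The prior gives $(1-\epsilon)/3$ to each of boxes $1,2,3$ and $\epsilon$ to box $4$, and three players use the executions $(4,1)$, $(2,3)$ and $(3,2)$. After one round they have succeeded with probability $(2+\epsilon)/3$. Independent uniform choices among the first three boxes achieve $19(1-\epsilon)/27$, which is larger for small $\epsilon$. A proof for the running time would therefore have to balance different rounds against each other.

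\end{document}
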